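# Counting the sources of multihadron events without a single-source reference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the number of sources $S$ in multihadron events, and the genuine correlations of one source, can be obtained from many-source events alone. The known dilution of the normalised cumulants by $1/S^{q-1}$ yields $S$ only if $S$ is fixed and the single-source cumulants are supplied. Here the sources are independent, but both their emission law and the distribution of their number are unknown. A double integral of a multiplicity-weighted two-particle cumulant between two phase-space regions is proved to be an upper bound on the mean number $\langle S\rangle$ of visible sources. It equals $\langle S\rangle$ if and only if one source cannot emit a particle into each of the two regions, a condition which four-momentum conservation can enforce. In that case the distribution of $S$ and the single-source cumulants of all orders follow in closed form. When no such regions are available, finitely many cumulants still determine every non-composite source of bounded multiplicity. The counting is also extended to several kinds of sources, as needed for the wounded nucleon model of nuclear reactions.

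## 1. INTRODUCTION

For more than three decades the normalised factorial cumulants $K_q$ have served to isolate genuine $q$-particle correlations [1]. These are strong in e⁺e⁻ annihilation, weaker in hadronic collisions and weaker still in nuclear ones, a trend attributed early on to the superposition of independent sources [2]. Alexander and Sarkisyan [3] examined it by overlaying $S$ simulated hadronic Z⁰ decays. They found the dilution

$$K_q\simeq K_q^{(1)}/S^{\,q-1},\tag{1}$$

where the superscript (1) marks a single source, and proposed to count the sources through

$$\langle S\rangle\simeq\frac{K^{(1)}_{q+1}}{K^{(1)}_q}\,\frac{K_q}{K_{q+1}}\,.\tag{2}$$

The scaling (1) remains a baseline in critical point searches [4] and in non-flow subtraction [5].

Two obstacles limit the use of Eq. (2). It needs the single-source cumulants, whose absence prevented a quantitative comparison with nuclear data in Ref. [3]. It also fails when $S$ varies from event to event [6].

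Later work has dealt mainly with the second obstacle. Strongly intensive quantities, from which the distribution of $S$ cancels, were built at second order [7] and at higher orders [8,9]. Recently Andronov [10] obtained a complete set of such rational invariants for two windows. As he notes, they do not single out the emission law of the source, and by construction they do not give the number of sources.

Attempts to recover the source itself have required further input. Sangaline [8] obtains fixed-volume cumulant ratios by assuming a reference multiplicity which is independent of the studied ones. The correction of Holzmann et al. [11] leaves bias terms which are not directly measurable. Other methods use a Glauber prior with negative binomial emission [12], or take one of the two distributions as known [9,13].

Here we remove both obstacles together. We derive an upper bound on $\langle S\rangle$ which holds for any emission law and any distribution of $S$, and we find exactly when it is an equality. The condition is kinematic and is met by the Z⁰ sources of Ref. [3]. Under it the dilution can be undone at all orders, with no reference sample and no parametrisation.

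Several ingredients come from earlier work. The double integral used below is modelled on the one by which Oakes [14] recovers a frailty distribution, up to its scale, from a cross-ratio of survival functions. Counting by means of a forbidden coincidence is the idea behind photon antibunching measurements of a fixed number of emitters [15]. For Poisson distributed $S$ our formula reduces to the clan number $-\ln P(N=0)$ [16]. To our knowledge the inequality, the absolute count for an arbitrary distribution of $S$, and the resulting reconstruction of a multiparticle source are new. All results are analytical, and no simulation or data analysis is reported.

## 2. THE ANALYSIS METHOD

The acceptance $\Omega$ is divided into $M$ cells, in any number of dimensions. A *region* is a union of cells with non-zero mean multiplicity. We denote by $N_m$, $N_A$ and $N$ the multiplicities of an event in cell $m$, in region $A$ and in $\Omega$. Lower-case letters refer to one source.

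An event is the union of $S$ sources. As in Ref. [3], they are independent and share one emission law. Their number is independent of what they emit and has an arbitrary distribution $P(S)$ with $\langle S\rangle>0$. All moments are taken to be finite. The generating functions $G(\mathbf z)=\langle\prod_m z_m^{N_m}\rangle$ and $g(\mathbf z)=\langle\prod_m z_m^{n_m}\rangle$ then obey

$$G(\mathbf z)=Q\big(g(\mathbf z)\big),\qquad Q(x)=\sum_S P(S)\,x^S .\tag{3}$$

A source which leaves no particle in $\Omega$ cannot be counted from the data. Indeed, with $p=1-g(\mathbf 0)$, the replacements $g\to(g-1+p)/p$ and $Q(x)\to Q(1-p+px)$ leave $G$ unchanged. We therefore let $S$ count the *visible* sources, so that $g(\mathbf 0)=0$.

With $D_A=\sum_{m\in A}\partial/\partial z_m$, the normalised cumulants are

$$K_q(A_1,\dots,A_q)=\frac{D_{A_1}\cdots D_{A_q}\ln G\,\big|_{\mathbf z=\mathbf 1}}{\langle N_{A_1}\rangle\cdots\langle N_{A_q}\rangle},\qquad K_1=1 .\tag{4}$$

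Replacing $\ln G$ by $G$ defines the normalised factorial moments $F_q$. The arguments are omitted when they all denote the same bin.

Differentiation of Eq. (3) gives the known relations [6,9]

$$K_2=\frac{K_2^{(1)}}{\langle S\rangle}+V_2,\qquad K_3=\frac{K_3^{(1)}}{\langle S\rangle^2}+\frac{3V_2K_2^{(1)}}{\langle S\rangle}+V_3,\tag{5}$$

where $V_q$ is the $q$th ordinary cumulant of $S/\langle S\rangle$. The additional terms are not small. Take a bin with the values $K_2^{(1)}=0.486$ and $K_3^{(1)}=0.632$ of Ref. [3]. For Poisson distributed $S$, Eq. (2) with $q=2$ returns $0.63\,\langle S\rangle$. For a negative binomial distribution of fixed shape $k$ it tends to the constant $0.65\,k$ as $\langle S\rangle\to\infty$.

We use instead a single two-particle cumulant, measured with a variable event weight. Choose two regions $A$ and $B$, which may overlap or coincide. Let $N_{AB}=N_AN_B-N_{A\cap B}$ be the number of ordered pairs of distinct particles with the first in $A$ and the second in $B$. Weight each event by $t^N$, with $0<t\le1$, and define

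$$\kappa=\frac{\langle t^N\rangle\,\langle N_{AB}\,t^N\rangle}{\langle N_A\,t^N\rangle\,\langle N_B\,t^N\rangle}-1,\qquad \lambda=-\ln\langle t^N\rangle .\tag{6}$$

As $t$ falls from 1 to 0, $\lambda$ rises strictly from 0 to $\lambda_0=-\ln P(N=0)$. Thus $\kappa$ is a function of $\lambda$, with $\kappa(0)=K_2(A,B)$. Our source counter is

$$\hat S=L(\lambda_0),\qquad L(\lambda)=\int_0^\lambda d\mu\;\exp\int_0^\mu\kappa(\nu)\,d\nu .\tag{7}$$

Both $\lambda_0$ and $\hat S$ may be infinite. Only many-source events enter these definitions.

We call the pair $(A,B)$ *forbidden* if $n_{AB}=0$ with probability one, that is, if one source never emits a particle into $A$ and another into $B$. Suppose that the total light-cone momentum of a source is at most $P^+$. Every particle has $p^+=E+p_\parallel\ge0$, so the pair

$$A=\{p^+>\xi P^+\},\qquad B=\{p^+>(1-\xi)P^+\}\tag{8}$$

is forbidden for any $0<\xi<1$, whatever the dynamics.

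For a Z⁰ at rest, $P^+=\sqrt s$ along any axis, including its own sphericity axis. The overlaid events of Ref. [3] are therefore covered once the cell $A=B=\{p^+>\sqrt s/2\}$ is added to the central acceptance used there. Independent particle losses preserve both Eq. (3) and the forbidden pair, so the detection efficiency need not be known.

## 3. THE NUMBER OF SOURCES AND THEIR GENUINE CORRELATIONS

### 3.1. Source counting with the two-particle cumulant

Our main result consists of four statements, valid for every $P(S)$, every emission law and every choice of $A$ and $B$.

* **(i)** The distribution of $S$ enters the following transform of $G$ only through its mean. For all $\mathbf z\in(0,1]^M$,
$$L\big(-\ln G(\mathbf z)\big)=\langle S\rangle\,L^{(1)}\big(-\ln g(\mathbf z)\big),\qquad\text{and}\qquad \hat S=\langle S\rangle\,\hat S^{(1)} .\tag{9}$$

* **(ii)** The mean number of sources obeys
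$$\langle S\rangle\le\hat S,\tag{10}$$
with equality if and only if the pair $(A,B)$ is forbidden.

* **(iii)** If the pair is only suppressed, in the sense that $1+\kappa^{(1)}(\lambda)\le\epsilon<1$ for all $\lambda$, then
$$(1-\epsilon)\,\hat S\le\langle S\rangle\le\hat S .\tag{11}$$

* **(iv)** For a forbidden pair both unknown distributions are given by the data:
$$g(\mathbf z)=1-\frac{L(-\ln G(\mathbf z))}{\hat S},\qquad Q\Big(1-\frac{L(\lambda)}{\hat S}\Big)=e^{-\lambda}.\tag{12}$$

To prove them, set $\mathbf z=(t,\dots,t)$ and $x=g(\mathbf z)$. Since $g(\mathbf 0)=0$, the variable $x$ rises strictly from 0 to 1 with $t$. Define

$$\theta(x)=\frac{D_AD_B\,g}{D_Ag\;D_Bg}=\frac{\langle n_{AB}\,t^n\rangle}{\langle n_At^n\rangle\langle n_Bt^n\rangle},\qquad\Theta(x)=\int_x^1\theta(y)\,dy .$$

The function $\theta$ depends only on the source. It is continuous and non-negative on $(0,1]$, and it vanishes identically exactly when the pair is forbidden.

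The chain rule gives $D_AG=Q'D_Ag$ and $D_AD_BG=Q''D_Ag\,D_Bg+Q'D_AD_Bg$, where $Q'>0$ on $(0,1]$. Hence

$$1+\kappa=\frac{G\;D_AD_BG}{D_AG\;D_BG}=\frac{Q}{Q'}\left(\frac{Q''}{Q'}+\theta\right).\tag{13}$$

From $\lambda=-\ln Q(x)$ we have $d\lambda=-(Q'/Q)\,dx$. Integrating Eq. (13) and using $Q'(1)=\langle S\rangle$, we obtain

$$\lambda+\int_0^\lambda\kappa\,d\nu=\ln\frac{\langle S\rangle}{Q'(x)}+\Theta(x).$$

Therefore $dL/d\lambda=\langle S\rangle\,e^{\Theta}Q/Q'$. The factor $Q/Q'$ cancels in the second integration, which leaves

$$L\big(-\ln Q(x)\big)=\langle S\rangle\int_x^1e^{\Theta(y)}\,dy,\qquad0<x\le1 .\tag{14}$$

For one source $Q(x)=x$, so the integral in Eq. (14) equals $L^{(1)}(-\ln x)$. Inserting $x=g(\mathbf z)$ for a general $\mathbf z$ gives the first part of (i), and the limit $x\to0$ gives the second.

Since $\Theta\ge0$, we have $\hat S^{(1)}=\int_0^1e^\Theta dy\ge1$, with equality if and only if $\theta\equiv0$. This proves (ii).

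For one source Eq. (13) reads $1+\kappa^{(1)}=x\,\theta(x)$. The hypothesis of (iii) thus implies $e^{\Theta(y)}\le y^{-\epsilon}$, so that $\hat S^{(1)}\le1/(1-\epsilon)$, which is Eq. (11).

Finally, for a forbidden pair Eq. (14) becomes $L(-\ln Q(x))=\hat S\,(1-x)$. Solving for $x$ gives both parts of (iv) and completes the proof.

Table 1 illustrates the formula. The cumulant $\kappa$ may be negative, zero, positive or variable, and in each case the integral returns $\langle S\rangle$.

**Table 1.** The weighted cumulant of a forbidden pair and the value of Eq. (7) for four distributions of $S$. The entries do not depend on the emission law.

| Distribution of $S$ | $\kappa(\lambda)$ | $\lambda_0$ | $\hat S$ |
|---|---|---|---|
| fixed, $S=s$ | $-1/s$ | $\infty$ | $s$ |
| Poisson, mean $s$ | $0$ | $s$ | $s$ |
| negative binomial, mean $s$, shape $k$ | $1/k$ | $k\ln(1+s/k)$ | $s$ |
| $P(1)=1-p,\ P(2)=p$ | $\dfrac{2p}{4p+(1-p)^2e^{\lambda}}-1$ | $\infty$ | $1+p$ |

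Three further points follow.

* The forbidden pair need not be known in advance. If one exists, then by (ii) the minimum of $\hat S$ over all pairs equals $\langle S\rangle$. The minimum is always finite, because $A=B=\Omega$ gives $\hat S=\langle N\rangle$.
* The lower bound in Eq. (11) can be attained. A source made of $r$ independent copies of a source with a forbidden pair has $\epsilon=1-1/r$ and $\hat S^{(1)}=r$.
* Some condition on the source is unavoidable. A whole non-empty event can always be declared to be one source, so without such a condition no lower bound beyond $\langle S\rangle\ge P(N>0)$ exists.

### 3.2. Removal of the correlation dilution

Let $a_j=(-1)^{j-1}\,d^jL/d\lambda^j$ at $\lambda=0$, and form

$$T_q(A_1,\dots,A_q)=\sum_\pi a_{|\pi|}\prod_{b\in\pi}K_{|b|}(A_i,\ i\in b).\tag{15}$$

The sum runs over the partitions $\pi$ of $\{1,\dots,q\}$ into $|\pi|$ blocks $b$. For every $P(S)$ and every $q$,

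$$T_q=\frac{T_q^{(1)}}{\langle S\rangle^{q-1}},\qquad\text{and for a forbidden pair}\qquad T_q=\frac{F_q^{(1)}}{\hat S^{\,q-1}} .\tag{16}$$

Combinations which scale as in the first relation are already known [8–10]. The gain lies in the second relation, where both $T_q$ and $\hat S$ are measured, so that the single-source moment is determined.

For the proof, put $\Phi(w)=-L(-w)$, whose $j$th derivative at zero is $a_j$. By Faà di Bruno's formula, $T_q$ is $D_{A_1}\cdots D_{A_q}\Phi(\ln G)$ at $\mathbf z=\mathbf 1$, divided by $\prod_i\langle N_{A_i}\rangle$. Equation (9) states that $\Phi(\ln G)=\langle S\rangle\,\Phi^{(1)}(\ln g)$. Together with $\langle N_{A_i}\rangle=\langle S\rangle\langle n_{A_i}\rangle$ this gives the first relation. For a forbidden pair, Eq. (12) gives $\Phi(\ln G)=\hat S\,(g-1)$ with $\hat S=\langle S\rangle$, and the second relation follows.

In one bin the lowest orders are

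$$\begin{aligned}
T_2&=K_2+a_2,\\
T_3&=K_3+3a_2K_2+a_3,\\
T_4&=K_4+a_2(4K_3+3K_2^2)+6a_3K_2+a_4 .
\end{aligned}\tag{17}$$

Here $a_2=-\kappa$, $a_3=\kappa^2+\kappa'$ and $a_4=-\kappa^3-3\kappa\kappa'-\kappa''$, all taken at $\lambda=0$.

These coefficients can be expressed through unweighted cumulants. With $W=\ln G$, one has $\kappa=D_AD_BW/(D_AW\,D_BW)$ and $d/d\lambda=-(D_\Omega W)^{-1}D_\Omega$ along $\mathbf z=(t,\dots,t)$. Each derivative raises the order by one, so $T_q$ contains cumulants of order $q$ at most. For example,

$$\kappa'(0)=K_2(A,B)\big[K_2(A,\Omega)+K_2(B,\Omega)\big]-K_3(A,B,\Omega).\tag{18}$$

Converting the moments in Eq. (16) to cumulants, we obtain the genuine correlations of one source:

$$\begin{aligned}
K_2^{(1)}&=\hat S\,T_2-1,\\
K_3^{(1)}&=\hat S^2\,T_3-3\hat S\,T_2+2,\\
K_4^{(1)}&=\hat S^3\,T_4-\hat S^2\,(4T_3+3T_2^2)+12\hat S\,T_2-6 .
\end{aligned}\tag{19}$$

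One forbidden pair serves for all orders and all bins, including those far from $A$ and $B$. For fixed $S$ one has $a_j=S^{1-j}$, and Eq. (19) reduces to Eq. (1). The bias terms of Ref. [11] are built from the quantities $K_q^{(1)}/\langle S\rangle^{q-1}$, so they become measurable when they are referred to the visible sources.

### 3.3. Bounds from low order cumulants

At small $t$ the averages in Eq. (6) are dominated by events of low multiplicity, which can be very rare when $\langle S\rangle$ is large. For a forbidden pair the event weights can be avoided, at the price of replacing the equality by two bounds.

Write a polynomial with $f(0)=0$ as $f(n)=\sum_{q\ge1}f_q\,n(n-1)\cdots(n-q+1)$, and define the measurable quantity

$$\mathcal E[f]=\sum_{q\ge1}f_q\,\langle N\rangle^q\,T_q(\Omega,\dots,\Omega).$$

Then every real polynomial $h$ with $h(0)=1$ gives

$$\mathcal E\big[1-h^2\big]\ \le\ \langle S\rangle\ \le\ \mathcal E\big[1+(n-1)h^2\big].\tag{20}$$

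The argument is the classical one of Chebyshev and Markov [17]. By Eq. (16), $\mathcal E[f]=\langle S\rangle\langle f(n)\rangle$. The relative gaps in Eq. (20) are therefore $\langle h^2\rangle$ and $\langle(n-1)h^2\rangle$, and both are non-negative because $n\ge1$. They do not depend on $P(S)$. If $n\le d$, both vanish for $h=\prod_{j=1}^d(1-n/j)$.

For $h=1-cn$ the best lower bound is $\mathcal E[n]^2/\mathcal E[n^2]$, that is,

$$S_2\equiv\left[K_2(\Omega,\Omega)-K_2(A,B)+\frac1{\langle N\rangle}\right]^{-1}=\langle S\rangle\,\frac{\langle n\rangle^2}{\langle n^2\rangle}.\tag{21}$$

In full phase space, the charged multiplicity of hadronic Z⁰ decays has a dispersion of about 0.3 times its mean [18]. For such sources $S_2$ lies about 8% below $\langle S\rangle$, whatever the distribution of $S$.

The statistical cost of $S_2$ grows at most linearly with $\langle S\rangle$. Fix the source and the regions, and let $\langle S\rangle\ge1$ with $\langle S^4\rangle/\langle S\rangle^4$ bounded. Then the asymptotic relative error of $S_2$ from $\mathcal N$ events is $O(\sqrt{\langle S\rangle/\mathcal N})$.

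To see this, let $X$, $X_A$ and $X_B$ be $N$, $N_A$ and $N_B$ divided by their means, and let $Y=N_{AB}/(\langle N_A\rangle\langle N_B\rangle)$. Then $1/S_2=\langle X^2\rangle-\langle Y\rangle$. By the delta method, its sample estimate has asymptotic variance $\mathrm{Var}(I)/\mathcal N$, where

$$I=X^2-Y-2\langle X^2\rangle X+\langle Y\rangle(X_A+X_B).$$

Each of $X$, $X_A$ and $X_B$ differs from $\sigma=S/\langle S\rangle$ by a sum of $S$ independent centred terms divided by $\langle S\rangle$. The fourth moment of this difference is $O(\langle S^2\rangle/\langle S\rangle^4)=O(\langle S\rangle^{-2})$. The mean square of $Y-X_AX_B$ is also $O(\langle S\rangle^{-2})$. By the Cauchy–Schwarz inequality, $X^2-\sigma^2$ and $Y-\sigma^2$ then have mean squares $O(1/\langle S\rangle)$.

The expression $I$ vanishes when $X,X_A,X_B$ are replaced by $\sigma$ and $Y$ by $\sigma^2$. Hence $\mathrm{Var}(I)=O(1/\langle S\rangle)$. The relative error is $S_2\sqrt{\mathrm{Var}(I)/\mathcal N}$, and $S_2\le\langle S\rangle$ gives the claim. The constant depends on the source and can be large if $A$ or $B$ is rarely populated.

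### 3.4. Sources without a forbidden pair

The acceptance may contain no forbidden pair. A source of finite energy nevertheless emits at most some number $d$ of hadrons, so that $g$ is a polynomial. It is called *non-composite* if it cannot be written as $\psi(h(\mathbf z))$ with real polynomials $h$ and $\psi$, where $\deg\psi\ge2$.

For every $P(S)$, a non-composite source with $n\le d$ is determined, together with $\langle S\rangle$, by the mean multiplicities and the cumulants of order at most $2d-1$. To find it, consider the polynomials $f$ of degree at most $d$ which satisfy, for all cells $l$ and $m$,

$$\frac{\partial\ln G}{\partial z_l}\frac{\partial f}{\partial z_m}-\frac{\partial\ln G}{\partial z_m}\frac{\partial f}{\partial z_l}=0\quad\text{through order }2d-2\text{ in }\mathbf z-\mathbf 1 .\tag{22}$$

This is a finite linear system for the coefficients of $f$, and it involves only the stated cumulants. The function $g$ is its unique solution of lowest degree with $f(\mathbf 0)=0$ and $f(\mathbf 1)=1$.

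Indeed, $\partial_l\ln G=(Q'/Q)\,\partial_lg$, and the prefactor equals $\langle S\rangle\ne0$ at $\mathbf z=\mathbf 1$. Equation (22) therefore says that $\partial_lg\,\partial_mf-\partial_mg\,\partial_lf$ vanishes through order $2d-2$. This expression is a polynomial of degree at most $2d-2$, so it vanishes identically.

We now use a classical theorem, proved for example in Section 2 of Ref. [19]: if all $2\times2$ Jacobian minors of two non-constant polynomials over a field of characteristic zero vanish, then both are polynomials in one common polynomial $h$. As $g$ is non-composite, it is of first degree in $h$, so $f$ is a polynomial in $g$. The non-constant solutions of lowest degree are thus $c_0+c_1g$, and the two normalisations select $g$. It follows that $\langle S\rangle=\langle N\rangle/\langle n\rangle$ is determined. The full multiplicity distribution then fixes $P(S)$ through $Q(\langle t^n\rangle)=\langle t^N\rangle$.

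The condition on the source is mild. If $g=\psi(h)$, the largest possible multiplicity in every region is a multiple of $\deg\psi$. It is therefore enough that two regions have coprime maxima. Moreover, the leading homogeneous part of a composite $g$ is proportional to a perfect power, so for $M\ge2$ the composite laws form a set of measure zero.

The condition cannot simply be dropped. If $\psi$ and $h$ are themselves generating functions, the models $(Q,g)$ and $(Q\circ\psi,h)$ produce identical events.

### 3.5. Extension to hadron and nucleus induced reactions

In the wounded nucleon model [20] the projectile and target sources have different rapidity distributions, and their numbers are correlated. The usual strongly intensive quantities then lose their exact invariance [10].

We therefore allow $J$ kinds of independently emitting sources, with $G=Q(g_1,\dots,g_J)$ and $g_j(\mathbf 0)=0$. Here $Q(x_1,\dots,x_J)$ generates the joint distribution of their numbers $S_1,\dots,S_J$. We make two assumptions.

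* **(a)** Each kind $j$ has a tag cell $A_j$ which only that kind populates, with at most one particle per source.
* **(b)** When invisible sources are included, every event has at least one source of each kind, and no relation $\sum_je_jS_j=0$ with constant $\mathbf e\neq\mathbf 0$ holds in all events.

For wounded nucleons, (b) holds whenever the ratio of projectile to target participants fluctuates. Assumption (a) holds for the two cells of leading particles which carry more than half of the light-cone momentum of a beam nucleon. This requires that the fragments of a nucleon carry no more than its own light-cone momentum, and that they do not reach the opposite tag cell.

Under these assumptions the data determine every $g_j$ and the joint distribution of the $S_j$. Explicitly, put $z=y_j$ in $A_j$ and $z=t$ in all other cells. For each $0<t\le1$ there is exactly one set of numbers $u_j(t),v_j(t)$ such that, for all $\mathbf y\in(0,1)^J$,

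$$\frac{\partial G}{\partial t}=\sum_{j=1}^J\big(u_j+v_jy_j\big)\frac{\partial G}{\partial y_j}.\tag{23}$$

In terms of these numbers,

$$\langle S_j\rangle=\langle N_{A_j}\rangle\left[1+\int_0^1u_jE_j\,dt\right],\qquad E_j(t)=\exp\left(-\int_t^1v_j\,dt'\right).\tag{24}$$

We first show that the $2J$ functions $\partial_jQ$ and $x_j\partial_jQ$ are linearly independent. Removing the invisible sources is an invertible affine change of each $x_j$, which preserves this property, so we may include them. Suppose that $\sum_j(c_j+e_jx_j)\,\partial_jQ=0$, and let $s_j\ge1$ be the smallest value taken by $S_j$. Every term other than $c_j\partial_jQ$ is divisible by $x_j^{s_j}$, while $\partial_jQ$ is not. Hence $c_j=0$ for each $j$. What remains says that $\sum_je_jS_j=0$ in all events, so $\mathbf e=\mathbf 0$ by (b).

Next take the more general path $z_m=w_m+t(1-w_m)$ in the untagged cells, with fixed $w_m\in[0,1]$. By (a),

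$$g_j=\alpha_j(t)+\beta_j(t)\,y_j,$$

with $\beta_j>0$ for $t>0$. The chain rule gives Eq. (23) with $u_j=\alpha_j'/\beta_j$ and $v_j=\beta_j'/\beta_j$. As $\mathbf y$ varies, the point $(g_1,\dots,g_J)$ covers an open box, on which $Q$ is analytic. The independence just proved therefore makes $u_j$ and $v_j$ unique, so they are fixed by $G$.

Now $\beta_j(t)=\beta_j(1)E_j(t)$, $\alpha_j(1)+\beta_j(1)=1$ and $\langle S_j\rangle\beta_j(1)=\langle N_{A_j}\rangle$. Integrating $\alpha_j'=u_j\beta_j$, we find

$$\langle S_j\rangle\,(1-g_j)=\langle N_{A_j}\rangle\left[1-y_jE_j(t)+\int_t^1u_jE_j\,dt'\right].\tag{25}$$

For $\mathbf w=\mathbf 0$, $y_j=0$ and $t\to0$ one has $g_j\to0$, which proves Eq. (24). For general $\mathbf w$ and $y_j$, the same limit gives $g_j$ everywhere. Finally, $G$ at $t=1$ gives $Q$ on an open box, and hence everywhere by analyticity. No input on the nuclear geometry has been used.

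## 4. SUMMARY AND CONCLUSIONS

We have studied the superposition of independent sources when neither their emission law nor the distribution of their number is known. The quantity $\hat S$ of Eq. (7), built from one multiplicity-weighted two-particle cumulant, is always an upper bound on the mean number of visible sources. It is exact if and only if the chosen pair is forbidden to a single source. If the pair is only suppressed, the relative error is bounded independently of $P(S)$.

For a forbidden pair the dilution is inverted completely. The distribution of $S$ and the genuine single-source correlations of all orders follow from Eqs. (12) and (16). The single-source cumulants, which Eq. (2) needs as input and which strongly intensive quantities leave undetermined, thus become results of the measurement. Without a forbidden pair, the source is still fixed if it is non-composite and of bounded multiplicity. With leading-particle tags, several kinds of sources can be counted and reconstructed together.

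These statements are exact within the independent source model. They do not cover rescattering between sources, energy shared among them, an emission law which changes with $S$, or events selected by cuts on the emitted particles. We have bounded the statistical error only for the second order estimate (21). The construction of Section 3.4 needs very high orders for realistic multiplicities and is mainly a uniqueness result. Overlaid Z⁰ events, where the true $S$ is known, would be a natural sample in which to establish the precision that can be reached in practice.

## REFERENCES

1. E.A. De Wolf, I.M. Dremin and W. Kittel, Phys. Reports 270 (1996) 1.
2. P. Lipa and B. Buschbeck, Phys. Lett. B 223 (1989) 465.
3. G. Alexander and E.K.G. Sarkisyan, hep-ph/0008174; Phys. Lett. B 487 (2000) 215.
4. A. Bzdak, V. Koch and N. Strodthoff, Phys. Rev. C 95 (2017) 054906.
5. Z. Wang, J. Jia, J. Chen, S. Huang, C. Zhang and Z. Yan, arXiv:2606.10258.
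6. V. Skokov, B. Friman and K. Redlich, Phys. Rev. C 88 (2013) 034911.
7. M.I. Gorenstein and M. Gaździcki, Phys. Rev. C 84 (2011) 014904.
8. E. Sangaline, arXiv:1505.00261.
9. W. Broniowski and A. Olszewski, arXiv:1704.01532.
10. E. Andronov, arXiv:2610.37051.
11. R. Holzmann, V. Koch, A. Rustamov and J. Stroth, Nucl. Phys. A 1050 (2024) 122924.
12. Y. Huang, F.-P. Li, H. Feng and N. Xu, arXiv:2608.14045.
13. D. Belomestny, E. Morozova and V. Panov, arXiv:2405.05419.
14. D. Oakes, J. Amer. Statist. Assoc. 84 (1989) 487.
15. See, e.g., K.S. Grußmayer, K. Yserentant and D.-P. Herten, arXiv:1809.02464.
16. A. Giovannini and L. Van Hove, Z. Phys. C 30 (1986) 391; S. Hegyi, Phys. Lett. B 274 (1992) 214.
17. N.I. Akhiezer, The Classical Moment Problem (Oliver & Boyd, Edinburgh, 1965).
18. DELPHI Collab., P. Abreu et al., Z. Phys. C 50 (1991) 185.
19. I.V. Arzhantsev and A.P. Petravchuk, math/0608157.
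20. A. Białas, M. Bleszyński and W. Czyż, Nucl. Phys. B 111 (1976) 461.
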